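\documentclass[prb,amsmath,amssymb,twocolumn,floatfix]{revtex4}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{Exact rate constants for diffusive processes from short partial paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive an exact expression for the rate constant in terms of short equilibrium paths, which removes the memory loss assumption from partial path transition interface sampling (PPTIS). The inverse rate is a series whose first $L$ corrections need only $L+1$ successive hops between interfaces. If successive hops have maximal correlation $\rho<1$, these terms fix the rate within a factor $(1+\rho^{L+1})/(1-\rho^{L+1})$, whatever the length, height and shape of the barrier. No method based on the same hopping statistics can guarantee a smaller factor. For overdamped dynamics we also obtain upper bounds that decrease to the exact rate and require no knowledge of $\rho$. The cost of the correction is linear in the barrier length up to a logarithm, and for long barriers the total cost matches a lower bound that holds for any sampling scheme. All results are analytical.
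\end{abstract}

\maketitle

\section{Introduction}

Protein folding, nucleation and membrane permeation are slow as well as rare. The system waits a long time for a transition, and then spends a long time on the barrier. Transition interface sampling (TIS)~\cite{TIS} and its replica exchange version~\cite{RETIS} remove the waiting time and yield exact rates. They must, however, follow each path until it reaches a stable state, which is expensive when the barrier is wide or contains traps.

Moroni, Bolhuis and van Erp addressed this problem with partial path TIS (PPTIS)~\cite{PPTIS}. Their paths span three interfaces and are combined by a recursion, so that the cost at fixed error per window is linear in the barrier length. The price is the assumption that all earlier history is forgotten. Milestoning~\cite{Faradjian} assumes an even shorter memory. Recent versions of PPTIS improve the sampling and give passage times, but retain the approximation~\cite{REPPTIS,Vervust26}.

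Several remedies are known. Milestoning gives exact mean passage times on isocommittor surfaces~\cite{VE08,Lin}, which must first be found. Exact milestoning~\cite{Bello} and trajectory stratification~\cite{Dinner,BAD} iterate towards a nonequilibrium distribution on the interfaces. The convergence estimates for exact milestoning in Ref.~[\onlinecite{Aristoff16}] are global and involve the number of hops needed to reach the product. Other methods keep several past milestones~\cite{Hawk} or add Mori--Zwanzig memory kernels~\cite{Cao,Aristoff23,Lorpaiboon}. To our knowledge, none of these approaches comes with a bound on the \emph{relative} systematic error of the rate that is independent of the barrier. For the statistical error, Cheng and Weare proved polynomial bounds when the discrete states are exactly Markovian~\cite{Cheng}; see also the review in Ref.~[\onlinecite{Weare26}].

Here we show that the equilibrium ensembles of PPTIS already determine the rate to any relative accuracy $\epsilon$, if each path is continued for of order $\ln(1/\epsilon)$ hops. The memory need not vanish between interfaces. It suffices that a fixed fraction is lost, and the number of hops then does not depend on the barrier. We also determine the best accuracy that a given number of hops permits.

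The derivation borrows the projection idea of Mori and Zwanzig and the resistor analogy for Markov chains~\cite{Doyle}. Two further devices come from the theory of composite conductors: the use of a reflection operator to obtain a convergent series~\cite{Eyre}, and bounds obtained from an analytic representation~\cite{Golden}.

The paper has the following structure. Section~\ref{illus} illustrates the idea on a persistent random walk, and Sec.~\ref{hops} sets up the notation. The series and its error bounds are given in Sec.~\ref{series}. Sections~\ref{sampling} and~\ref{position} treat the sampling and the choice of interfaces, and Sec.~\ref{compare} bounds the error of PPTIS itself. In Sec.~\ref{results} we show that the accuracy and the cost are optimal, and Sec.~\ref{concl} concludes. The longer derivations are in the appendices.

\section{Theory}

\subsection{Illustration of the concept}\label{illus}

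Consider a walker on a flat barrier with sites $0,\dots,n$. It repeats the direction of its last hop with probability $(1+\rho)/2$, where $0\le\rho<1$. Let $P_n^+$ be the probability that it reaches $n$ before $0$, having just moved from $0$ to $1$. The PPTIS recursion~\cite{PPTIS} is exact for this model and reduces to $1/P_j^+=1/P_{j-1}^++(1-\rho)/(1+\rho)$, with $P_1^+=1$. Hence
\begin{equation}\label{persist}
\frac1{P_n^+}=n+2(n-1)\sum_{k=1}^\infty(-\rho)^k .
\end{equation}
The first term is the resistance of $n$ unit resistors in series. The $k$th correction reflects correlations over $k$ hops.

A complete transition takes of order $n^2$ hops. Nevertheless, cutting off the series at $k=L$ causes a relative error of at most $2\rho^{L+1}/(1-\rho)$ for every $n$. This suggests that the quantity to expand is the \emph{inverse} rate. We will find the same error bound for arbitrary barriers and arbitrary hidden degrees of freedom.

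\subsection{Hop formalism}\label{hops}

Let $x_t$ be a stationary, ergodic, strong Markov process in phase space. Deterministic dynamics is included. We take disjoint interfaces $0,\dots,n$, with $n\ge2$, of which $0$ and $n$ bound the stable states $A$ and $B$. A \emph{hop} occurs when the trajectory reaches an interface other than the one last visited. We record it as $z=(a,b,x)$, with origin $a$, destination $b$ and arrival point $x$. Successive hops form a Markov chain~\cite{Aristoff16,Lin}.

Let $\mu(dz)$ be the mean number of hops in $dz$ per unit time, and $c_{ij}$ the total for hops from $i$ to $j$. We assume that $\mu$ is finite, that every interface is visited, and that
\begin{equation}\label{sym}
c_{ij}=c_{ji}.
\end{equation}
For the linearly ordered interfaces of PPTIS, Eq.~(\ref{sym}) is automatic, because hops $j\to j+1$ and $j+1\to j$ alternate. For a general network of interfaces it follows from microscopic reversibility.

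Write $\nu$ for the number of transitions from $A$ to $B$ per unit time, and call $R=1/\nu$ the \emph{resistance}. Let $\langle h_{\mathcal A}\rangle$ and $\langle h_{\mathcal B}\rangle$ be the probabilities that $A$ or $B$ was visited last. Then~\cite{TIS}
\begin{equation}
k_{AB}=\frac1{\langle h_{\mathcal A}\rangle R},\qquad
k_{BA}=\frac1{\langle h_{\mathcal B}\rangle R}.
\end{equation}
For ordered interfaces, $k_{AB}$ is the product of the flux $c_{01}/\langle h_{\mathcal A}\rangle$ and the crossing probability $P_n^+=1/(c_{01}R)$. The flux is measured by ordinary dynamics in $A$, as in TIS, so the task is to find $R$.

For functions of a hop we use the scalar product $\langle f,g\rangle=\int fg\,d\mu$. Let $Kf(z)$ be the expected value of $f$ at the hop following $z$. We make one change to the dynamics: after an arrival at $0$ or $n$, the next hop is drawn afresh from the equilibrium hops leaving that interface. This affects neither $\mu$ nor $\nu$, and no path has to be continued inside a stable state.

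Let $\Pi$ and $\Pi'$ denote averaging over $\mu$ at fixed destination and at fixed origin, respectively. Both are orthogonal projections, and stationarity gives $\Pi K=K\Pi'$. This last operator describes milestoning, in which the arrival point is equilibrated at every hop. The remainder
\begin{equation}\label{E}
E=(1-\Pi)K=K(1-\Pi'),\qquad \rho=\|E\|\le1,
\end{equation}
contains all memory effects. The number $\rho$ is a maximal correlation~\cite{Renyi}. It is the supremum, over the interfaces, of the correlation coefficient between any property of the arriving hop and any property of the departing hop. Thus $\rho$ is determined by single windows.

Finally, regard the $c_{ij}$ as conductances. For a function $f$ of the interface label, put $\nabla f(z)=f_b-f_a$. Let $V$ be the potential produced by a unit current,
\begin{equation}
\sum_i c_{ij}(V_j-V_i)=\delta_{jn}-\delta_{j0},
\end{equation}
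and put $v=\nabla V$. By Eq.~(\ref{sym}),
\begin{equation}\label{v}
\langle\nabla f,v\rangle=2(f_n-f_0),\qquad \langle v,v\rangle=2R_0 .
\end{equation}
Here $R_0=V_n-V_0$ is the milestoning estimate of $R$. For ordered interfaces, $R_0=\sum_j1/c_{j,j+1}$.

\subsection{Memory series formalism}\label{series}

Let $\Gamma$ be the orthogonal projection onto the functions $\nabla f$. We define
\begin{equation}\label{T}
J=1-2\Gamma,\qquad T=EJ,\qquad
\gamma_k=\frac{\langle v,T^kv\rangle}{\langle v,v\rangle}.
\end{equation}
The operator $J$ carries the response of the whole resistor network. Since it is a reflection, it amplifies nothing, and $\|T\|=\rho$ however large or uneven the network is. This is why the bounds below do not depend on the barrier. We show in Sec.~\ref{sampling} that $\gamma_1,\dots,\gamma_L$ follow from the interface labels along equilibrium paths of $L+1$ hops.

\emph{Arbitrary dynamics.} Our central result is (see Appendix~A)
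\begin{equation}\label{main}
R=R_0\Big(1+2\sum_{k=1}^\infty\gamma_k\Big).
\end{equation}
More precisely, let $R_L$ denote the right-hand side cut off at $k=L$. Without any assumption on the memory,
\begin{equation}\label{cesaro}
\Big|R-\frac{R_0+R_1+\dots+R_L}{L+1}\Big|\le\frac{\rm const}{L+1},
\end{equation}
with a constant that depends on the system. In particular, whenever the series converges, its sum is exact.

\emph{Partial loss of memory.} Suppose that $\rho<1$. In the statements that follow, $\rho$ may be replaced by any upper bound smaller than one. The series then converges, and (see Appendix~A)
\begin{equation}\label{trunc}
\Big|\frac{R_L}{R}-1\Big|\le\frac{2\rho^{L+1}}{1-\rho}.
\end{equation}
The value of $\rho$ is not needed to compute $R_L$.

If a bound on $\rho$ is available, the same data give a sharper statement. Schur's algorithm~\cite{Schur} converts $\gamma_1,\dots,\gamma_L$ into two explicit numbers $R_L^\pm$, given in Appendix~B, such that
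\begin{equation}\label{bracket}
R_L^-\le R\le R_L^+,\qquad \frac{R_L^+}{R_L^-}\le\Xi_L^2,
\end{equation}
where
\begin{equation}
\Xi_L=\frac{1+\rho^{L+1}}{1-\rho^{L+1}} .
\end{equation}
The estimate $(R_L^-R_L^+)^{1/2}$ therefore gives both rate constants within a factor $\Xi_L$. For $L=0$ this estimate is $R_0$.

\emph{Overdamped dynamics.} Consider overdamped Langevin dynamics with detailed balance in a periodic box. We take a smooth potential, a smooth positive definite diffusion tensor, and smooth closed interfaces. For even $L=2m$ define
\begin{align}
\frac{R_L^*}{R_0}=1+2\max_{u_1,\dots,u_m}&\Big[\,2\sum_{k=1}^m u_k\gamma_k\nonumber\\
&-\sum_{k,l=1}^m u_ku_l(\gamma_{k+l-1}-\gamma_{k+l})\Big].\label{pade}
\end{align}
This requires only the solution of $m$ linear equations. With no assumption on $\rho$ we have (see Appendix~C)
\begin{equation}\label{mono}
R_0\le R_2^*\le R_4^*\le\dots\le R,\qquad R_L^*\to R,
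\end{equation}
and
\begin{equation}\label{cheb}
0\le1-\frac{R_L^*}{R}\le4\Big(\frac{\rho}{1+\sqrt{1-\rho^2}}\Big)^{L}.
\end{equation}
The inequality $R_0\le R$ is a case of the familiar Dirichlet principle~\cite{Weare26}. Equation~(\ref{mono}) extends it to a sequence of upper bounds on the rate that becomes exact and needs no trial committor. For $\rho$ near one, the number of hops required at fixed accuracy grows only as $(1-\rho)^{-1/2}$.

\subsection{The sampling}\label{sampling}

The distribution of hops arriving at interface $j$ is the ensemble $\phi_{j\pm}$ of Ref.~[\onlinecite{PPTIS}], so it can be sampled with the existing shooting and reversal moves. The only new step is to continue sampled paths for $L$ more hops and to record the labels.

Call $\alpha=(a,b)$ the \emph{type} of a hop, and let $\bar\alpha=(b,a)$. Let $p_k(\alpha,\beta)$ be the probability that a hop of type $\alpha$ is followed, $k$ hops later, by one of type $\beta$. Let $\mathcal P$ be the projection onto functions of the type. In the orthonormal basis $1_\alpha/\sqrt{c_\alpha}$, the operator $C_k=\mathcal PK^k\mathcal P$ has elements
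\begin{equation}\label{C}
(C_k)_{\alpha\beta}=\sqrt{\frac{c_\alpha}{c_\beta}}\,p_k(\alpha,\beta)
=\sqrt{p_k(\alpha,\beta)\,p_k(\bar\beta,\bar\alpha)} .
\end{equation}
The second form holds for microscopically reversible dynamics, in which a sequence of labels and its reverse are equally frequent. The restarts preserve this symmetry, since they merely factorize the frequency of a sequence at each visit to $0$ or $n$.

Now write $T=K-K\Lambda$, with $\Lambda=1-(1-\Pi')J$. Because $\Pi'$ and $\Gamma$ project onto functions of the type, $\Lambda=\mathcal P\Lambda\mathcal P$ is a finite matrix, fixed by the $c_{ij}$. Induction on $k$ gives
\begin{equation}\label{dyson}
T^k=K^k-\sum_{l=1}^kK^l\Lambda T^{k-l}.
\end{equation}
Thus the matrices $X_k=\mathcal PT^k\mathcal P$ obey the recursion
\begin{equation}\label{rec}
X_k=C_k-\sum_{l=1}^kC_l\Lambda X_{k-l},\qquad X_0=1,
\end{equation}
and $\gamma_k=\langle v,X_kv\rangle/2R_0$.

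For ordered interfaces everything is explicit. Put $c_j=c_{j,j+1}$, and let $\pi_j=c_j/(c_{j-1}+c_j)$ be the fraction of arrivals at $j$ that come from $j+1$. The vector $v$ has components $+c_j^{-1/2}$ for $j\to j+1$ and $-c_j^{-1/2}$ for $j+1\to j$. The matrix $J$ exchanges $\alpha$ and $\bar\alpha$. On the upward and downward hops leaving $j$, $\Pi'$ projects onto $(\sqrt{\pi_j},\sqrt{1-\pi_j})$, and on the hops leaving $0$ and $n$ it equals one. The $C_k$ are banded, so only $O(nL^2)$ probabilities are needed, whereas a table of all label sequences would grow as $2^L$.

\subsection{Position of the interfaces}\label{position}

The interfaces no longer have to be so far apart that memory disappears between them. A sufficient condition for $\rho<1$ is that, for some $\omega>0$, the transition probabilities obey
\begin{equation}\label{doeblin}
K(z,\cdot)\ge\omega K(z',\cdot)
\end{equation}
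whenever $z$ and $z'$ have the same destination. Averaging over $z'$ gives $K=\omega\Pi K+(1-\omega)K'$, where $K'$ is a transition operator that preserves $\mu$. Then $E=(1-\omega)(1-\Pi)K'$, so that $\rho\le1-\omega$.

For the overdamped dynamics of Sec.~\ref{series}, Eq.~(\ref{doeblin}) holds if each interface $0<j<n$ lies in a single connected component of the space left by removing the other interfaces. Indeed, exit probabilities are nonnegative solutions of the backward equation in this window. Harnack's inequality bounds the ratio of the values of any such solution on a compact subset, here interface $j$. The constant depends only on the geometry and the coefficients within the window.

\subsection{Comparing with PPTIS}\label{compare}

A PPTIS path contains two hops, which corresponds to $L=1$. The PPTIS recursion is the exact solution of the Markov chain on hop types with transition operator $\mathcal PK\mathcal P$~\cite{PPTIS,Vervust26}. This chain has the same $c_{ij}$ and the same $\gamma_1$ as the true one, and its memory operator $\mathcal PE\mathcal P$ has norm at most $\rho$. Its resistance therefore lies in the same interval $[R_1^-,R_1^+]$ as $R$. Together with the case $L=0$ of Eq.~(\ref{bracket}), this gives
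\begin{equation}\label{pptis}
\Xi_0^{-1}\le\frac{k_{AB}^{\rm milestoning}}{k_{AB}}\le\Xi_0,\qquad
\Xi_1^{-2}\le\frac{k_{AB}^{\rm PPTIS}}{k_{AB}}\le\Xi_1^{2}.
\end{equation}
The error of milestoning is of first order in $\rho$, and that of PPTIS of second order. Neither accumulates with the number of interfaces.

\section{Analytical results}\label{results}

\subsection{The model system}\label{model}

To test how sharp Eq.~(\ref{bracket}) is, we give the walker of Sec.~\ref{illus} a hidden memory. It carries a word $(\sigma_1,\dots,\sigma_k)$ of signs, where $\sigma_k$ is the direction of its last hop. Fix $s=\pm1$ and $0<\rho<1$. At an interior site the word changes, with probability $\rho$, according to
\begin{equation}\label{shift}
(\sigma_1,\dots,\sigma_k)\to(\sigma_2,\dots,\sigma_k,s\sigma_1).
\end{equation}
Otherwise it is replaced by a uniformly random word. The walker then hops in the direction of the new last letter. At $0$ and $n$ the word is drawn uniformly among those that point inward. Every hop takes unit time.

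The map (\ref{shift}) is a bijection. Hence $\mu$ is uniform, all conductances are equal, and $\|E\|=\rho$. Moreover, $v$ is proportional to $\sigma_k$. Away from the ends, $J$ reverses the sign of $\sigma_k$ and leaves the other letters unchanged, so that
\begin{equation}
T\sigma_k=-s\rho\,\sigma_1,\qquad T\sigma_l=\rho\,\sigma_{l+1}\quad(l<k).
\end{equation}
Without the ends we would thus have $\gamma_{jk}=(-s\rho^k)^j$ for $j=1,2,\dots$, and all other coefficients would vanish.

The ends alter $T^lv$ only within $l$ steps of $0$ or $n$. By the Cauchy--Schwarz inequality they change $\gamma_l$ by at most $2\rho^l\sqrt{2l/n}$. Summing Eq.~(\ref{main}) gives
\begin{equation}\label{modelR}
\lim_{n\to\infty}\frac R{R_0}=\frac{1-s\rho^k}{1+s\rho^k}.
\end{equation}

\subsection{Best possible accuracy}\label{best}

Now take $k=L+1$. Given the type of an equilibrium hop, the first $L$ letters of the word are independent and uniform. Each further hop reveals at most the leading letter, or renews the word. By induction, after $t$ further hops the first $L-t$ letters are still independent and uniform, given all labels seen so far. Any $L+1$ successive hops therefore have exactly the statistics of a simple random walk, for both values of $s$.

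A method that uses only the labels and durations of $L+1$ successive equilibrium hops must give the same answer for the two systems, even with unlimited data. By Eq.~(\ref{modelR}), the ratio of their true resistances tends to $\Xi_L^2$. On long barriers such a method is therefore wrong by a factor approaching at least $\Xi_L$ for one of them. This is the factor that Eq.~(\ref{bracket}) guarantees, so our bound is optimal for every $L$ and $\rho$, including its constant.

For $k=2$ the model shows that PPTIS can err in either direction by the factor $\Xi_1$. This factor is $5/3$ at $\rho=0.5$ and about $9.5$ at $\rho=0.9$. At these two values, Eq.~(\ref{bracket}) guarantees an accuracy of 1\% on any barrier with $L=7$ and $L=50$, respectively. For overdamped dynamics, Eq.~(\ref{cheb}) does so with $L=6$ and $L=14$.

\subsection{Efficiency scaling}\label{scaling}

Reference~[\onlinecite{PPTIS}] measures the cost at a fixed statistical error per window. Since $L$ is independent of $n$, our method remains linear in $n$ by that measure. A stricter measure fixes the total error of $P_n^+$, systematic and statistical together.

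We consider ordered interfaces and microscopically reversible dynamics, with $\rho<1$ and $\pi_{\min}\le\pi_j\le1-\pi_{\min}$ for some $0<\pi_{\min}<1/2$. One unit of cost buys either an independent arrival at a chosen interface or one further hop of a sampled path. As in Ref.~[\onlinecite{PPTIS}], correlations between Monte Carlo samples are left out of the analysis.

We show in Appendix~D that $P_n^+$ is then obtained within relative error $\epsilon\le1/2$, with probability at least $3/4$, at an expected cost
\begin{equation}\label{cost}
O\Big(\frac{n^2}{\epsilon^2}\Big)+O\Big(\frac{nL^5\ln(nL)}{\epsilon^2}\Big),
\qquad L=O\Big(\ln\frac1\epsilon\Big).
\end{equation}
The constants depend only on $\rho$ and $\pi_{\min}$. In particular, the bound covers barriers with deep intermediate wells, on which the length of a complete transition path is exponential in $n$.

The first term pays for the equilibrium weights $c_j/c_0$, which PPTIS also has to determine. The second pays for the whole memory correction, and is negligible in comparison when the barrier is long.

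The first term cannot be avoided by any algorithm that learns about the system through these two operations. To see this, compare two memoryless walks, one with all $\pi_j=1/2$ and one with all $\pi_j=1/(1+e^\delta)$, where $\delta=12\epsilon/n$. Both are admissible for small $\epsilon/n$. Their values of $1/P_n^+$ are $n$ and
\begin{equation}
\sum_{j=0}^{n-1}e^{j\delta}\ge ne^{(n-1)\delta/2}\ge ne^{3\epsilon}>n\,\frac{1+\epsilon}{1-\epsilon}.
\end{equation}
An algorithm with the required accuracy thus identifies the walk with probability at least $3/4$. The relative entropy between its two records must then be at least $\frac12\ln3$, which is that between coins of bias $3/4$ and $1/4$.

Each operation reveals at most one coin toss, with relative entropy $\ln\cosh(\delta/2)\le\delta^2/8$. By the chain rule these contributions add, also when the operations are chosen adaptively. The expected cost on the flat barrier is consequently at least
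\begin{equation}\label{lower}
\frac{\ln3}{36}\,\frac{n^2}{\epsilon^2}.
\end{equation}
Equation~(\ref{cost}) is therefore optimal up to a constant once $n\ge L^5\ln(nL)$.

\subsection{Validity of the assumptions}

Equations~(\ref{cesaro}) and~(\ref{mono}) involve no memory assumption. The uniform error bounds are informative only for $\rho<1$, which we have proved under condition~(\ref{doeblin}), and hence for overdamped dynamics in connected windows. We have not proved it for underdamped Langevin dynamics. For deterministic dynamics $\rho=1$ in general, and only Eq.~(\ref{cesaro}) applies. A slow variable that the interfaces do not resolve will bring $\rho$ close to one.

The data provide the check $\rho\ge|\gamma_k|^{1/k}$, but no upper bound on $\rho$. This limitation is common to all methods based on short label sequences. In the model of Sec.~\ref{model} with $k>L$, such sequences show no memory at all, whatever the value of $\rho$.

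\section{Discussion and conclusions}\label{concl}

We have replaced the approximate PPTIS recursion by an exact series for the inverse rate. It uses the same equilibrium ensembles, needs no iteration of interface distributions, and also applies to networks of interfaces. When each hop loses a fixed fraction of the memory, the systematic error falls geometrically with the number of hops, uniformly over all barriers. The two-sided bound is the best that these hopping statistics allow, and on long barriers the correction does not change the leading cost. For overdamped dynamics the method gives upper bounds on the rate even when the order parameter is poor.

We have reported no simulations. The size of $\rho$ in molecular systems, the effect of correlated shooting moves, and the sensitivity of $R_L^\pm$ and $R_L^*$ to noise remain to be examined. Our statistical analysis covers the plain sum $R_L$ only.

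\section*{Appendix A}

Here we derive Eqs.~(\ref{main})--(\ref{trunc}). Let $q(z)$ be the probability of reaching $n$ before $0$, counting the destination of $z$ itself. Then $q=0$ for $b=0$, $q=1$ for $b=n$, and $q=Kq$ otherwise. The reactive flux is $\nu=\int_{a=0}q\,d\mu>0$. Let $Q_j$ be the mean of $q$ over arrivals at $j$, and put
\begin{equation}
\varphi=q-Q_b=(1-\Pi)q,\qquad g=q-Q_a=\varphi+\nabla Q .
\end{equation}
Since $E$ annihilates functions of the origin, $Eg=(1-\Pi)Kq$. This equals $\varphi$ at interior interfaces, and both vanish at $0$ and $n$. Hence
\begin{equation}\label{Eg}
Eg=\varphi .
\end{equation}

Next we compute $\Gamma g$. For any function $f$ of the label, $\Pi\varphi=0$ and Eq.~(\ref{sym}) give
\begin{equation}
\langle f_b,g\rangle=\langle f_b,\nabla Q\rangle=\tfrac12\langle\nabla f,\nabla Q\rangle .
\end{equation}
At an interior interface, stationarity gives $\int_{a=j}q\,d\mu=\int_{b=j}Kq\,d\mu=\int_{b=j}q\,d\mu$. Thus $\int_{a=j}g\,d\mu=0$, and
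\begin{equation}
\langle f_a,g\rangle=f_0\nu-f_n\int_{a=n}(1-q)\,d\mu .
\end{equation}
Taking $f=1$ in both equations shows that the last integral equals $\nu$. Subtracting them and using Eq.~(\ref{v}), we find $\langle\nabla f,g\rangle=\frac12\langle\nabla f,\nabla Q+\nu v\rangle$ for all $f$. This means that
\begin{equation}\label{Jg}
2\Gamma g=\nabla Q+\nu v,\qquad Jg=\varphi-\nu v .
\end{equation}

Define $w=-Jg/\nu=v-\varphi/\nu$. Since $J^2=1$, Eq.~(\ref{Eg}) gives $Tw=-\varphi/\nu$. From Eqs.~(\ref{v}) and~(\ref{Jg}) we have $\langle v,\nabla Q\rangle=2$ and $\langle v,g\rangle=1+\nu R_0$, so that $\langle v,\varphi\rangle=\nu R_0-1$. Therefore
\begin{equation}\label{key}
(1-T)w=v,\qquad R=R_0+\langle v,Tw\rangle .
\end{equation}
Substituting $w=v+Tw$ repeatedly yields $R-R_L=\langle v,T^{L+1}w\rangle$.

The same argument applies to the chain of hops run backward. This interchanges $a$ and $b$, replaces $E$ by its adjoint $E^\dagger$ and $v$ by $-v$, and leaves $J$ unchanged. There is thus a $\tilde w$ with $(1-E^\dagger J)\tilde w=-v$. Since $Jv=-v$, the function $w'=J\tilde w$ obeys $(1-T^\dagger)w'=v$. It follows that
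\begin{equation}\label{rem}
R-R_L=\langle w',(T^{L+1}-T^{L+2})w\rangle .
\end{equation}
The sum of these remainders telescopes, which proves Eq.~(\ref{cesaro}) with the constant $2\|w\|\|w'\|$.

Finally, Eq.~(\ref{key}) gives
\begin{equation}
2R=\langle(1-T)w,(1+T)w\rangle\ge(1-\rho^2)\|w\|^2 .
\end{equation}
For $\rho<1$ we can write $2R=\langle v,(1+T)(1-T)^{-1}v\rangle$. This is unchanged by $T\to T^\dagger$, so the same inequality holds for $w'$. Equation~(\ref{rem}) now gives
\begin{equation}
|R-R_L|\le(1+\rho)\rho^{L+1}\frac{2R}{1-\rho^2},
\end{equation}
which is Eq.~(\ref{trunc}).

\section*{Appendix B}

To derive Eq.~(\ref{bracket}), let $\|T\|\le\rho$ with $0<\rho<1$. For complex $|\zeta|<1$ put
\begin{equation}
F(\zeta)=1+2\sum_{k\ge1}\gamma_k(\zeta/\rho)^k ,
\end{equation}
so that $R=R_0F(\rho)$. With $u=(1-\zeta T/\rho)^{-1}v$ we have
\begin{equation}
\|v\|^2\,{\rm Re}\,F=\|u\|^2-|\zeta/\rho|^2\|Tu\|^2>0 .
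\end{equation}
Schur's algorithm defines
\begin{equation}\label{schur}
S_0=\frac{F-1}{\zeta(F+1)},\qquad
S_{j+1}=\frac{S_j-\kappa_j}{\zeta(1-\kappa_jS_j)},
\end{equation}
with $\kappa_j=S_j(0)$. By Schwarz's lemma each $S_j$ is analytic with $|S_j|\le1$, and it is real for real $\zeta$. The number $\kappa_j$ depends only on $\gamma_1,\dots,\gamma_{j+1}$ and $\rho$; for instance, $\kappa_0=\gamma_1/\rho$. If $|\kappa_j|=1$ for some $j<L$, then $S_j$ is constant and the data determine $R$ exactly. In that case we set $R_L^\pm=R$.

Otherwise, put $\theta_j=\artanh[\rho S_j(\rho)]$. Inverting Eq.~(\ref{schur}) gives
\begin{equation}\label{theta}
\theta_j=\Theta(\theta_{j+1}+\artanh\kappa_j),\qquad R=R_0e^{2\theta_0},
\end{equation}
where $\Theta(y)=\artanh(\rho\tanh y)$. The only unknown is $\theta_L$, and $|\theta_L|\le\artanh\rho$. We define $R_L^\pm$ by starting Eq.~(\ref{theta}) from $\theta_L=\pm\artanh\rho$. Since $\Theta$ is increasing, these two values enclose $R$.

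The derivative
\begin{equation}
\Theta'(y)=\frac{\rho}{1+(1-\rho^2)\sinh^2y}
\end{equation}
is even and decreases with $|y|$. Among intervals of a given length, the one centered at zero therefore has the longest image. An interval of length $2\artanh t$ is thus mapped to one of length at most $2\artanh(\rho t)$. After $L$ steps, $\theta_0$ is confined to a length of at most $2\artanh\rho^{L+1}=\ln\Xi_L$. This proves Eq.~(\ref{bracket}).

\section*{Appendix C}

For overdamped dynamics we show that $T$ is symmetric in a second scalar product. Let $\mathcal E(u,u')=\int p_{\rm eq}\,\partial u\cdot D\,\partial u'\,dx$ be the Dirichlet form, with equilibrium density $p_{\rm eq}$ and diffusion tensor $D$.

Consider functions $h$ on the interfaces that are constant on $0$ and on $n$. They are functions of a hop through its arrival point, and a label function $f$ is identified with $f_b$. Let $Hh(x)$ be the expected value of $h$ at the first interface reached from $x$, and restrict to $h$ with $\mathcal E(Hh,Hh)<\infty$. Let $h^{(j)}$ equal $h$ on interface $j$ and zero on the others. We define
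\begin{equation}
\mathcal D(h,h')=\mathcal E(Hh,Hh'),\quad
[h,h']=\sum_j\mathcal D(h^{(j)},h'^{(j)}).
\end{equation}
The bracket makes these functions a Hilbert space, and $0\le\mathcal D(h,h)\le(n+1)[h,h]$.

We first relate $\mathcal D$ to $\mu$. By detailed balance, $H1^{(i)}(x)$ is the probability that the interface last visited was $i$. For $j\ne i$, let $\chi$ be a smooth extension of a smooth $h^{(j)}$. Consider the quantity that equals $\chi(x_t)$ while the last interface is $i$, and is zero otherwise. Its mean drift is $-\mathcal E(H1^{(i)},\chi)=-\mathcal D(1^{(i)},h^{(j)})$. Its only jumps are by $-h$, at hops $i\to j$. Stationarity gives
\begin{equation}\label{flux}
\mathcal D(1^{(i)},h^{(j)})=-\int_{a=i,\,b=j}h\,d\mu ,
\end{equation}
and this extends to all $h$ by density. Since constants have zero energy, it follows that $\mathcal D(1^{(j)},h^{(j)})=\int_{b=j}h\,d\mu$. Hence $[f,h]=\langle f_b,h\rangle$ for label functions $f$, and $\Pi$ is an orthogonal projection for the bracket too.

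For an interior $j$, the function $H\big(h-h^{(j)}+(Kh)^{(j)}\big)$ solves the backward equation across interface $j$ as well. It is therefore $\mathcal E$-orthogonal to every $Hh'^{(j)}$, which means that
\begin{equation}
\mathcal D(h'^{(j)},h)=\mathcal D\big(h'^{(j)},(h-Kh)^{(j)}\big).
\end{equation}
For $j=0$ and $j=n$ the same relation follows from Eq.~(\ref{flux}). Summing over $j$, we obtain
\begin{equation}\label{DK}
\mathcal D(h',h)=[h',(1-K)h].
\end{equation}
In particular, $K$ is symmetric for the bracket.

Now let $\Pi h=0$, and write $2\Gamma h=\nabla U$. For every label function $f$,
\begin{equation}\label{fh}
\langle\nabla f,h\rangle=-\langle f_a,h\rangle=-[f,Kh]=\mathcal D(f,h).
\end{equation}
Also $\langle\nabla f,\nabla U\rangle=2\mathcal D(f,U)$, and so $\mathcal D(f,h-U)=0$. Furthermore, $Th=E(h-\nabla U)=(1-\Pi)K(h-U)$. For a second such function $h'$, with corresponding $U'$, Eq.~(\ref{DK}) gives
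\begin{equation}
[h',Th]=[h',h]-\mathcal D(h'-U',h-U).
\end{equation}
Thus $T$ is bounded and symmetric on the subspace $\Pi h=0$.

The function $\psi=Tv=-(1-\Pi)KV$ lies in this subspace, and Eq.~(\ref{fh}) with $f=V$ gives $\langle v,h\rangle=[\psi,h]$. By the spectral theorem there is a positive measure $\tau$ on the real line with
\begin{equation}
2R_0\gamma_k=[\psi,T^{k-1}\psi]=\int y^{k-1}d\tau(y).
\end{equation}
Since $|\gamma_k|\le\rho^k$, it is supported in $[-\rho,\rho]$. Convergence of the averages in Eq.~(\ref{cesaro}) implies Abel summability to the same value. By monotone convergence,
\begin{equation}
R-R_0=\lim_{\zeta\uparrow1}\int\frac{\zeta\,d\tau}{1-\zeta y}=\int\frac{d\tau}{1-y}.
\end{equation}

For $p(y)=\sum_{k=1}^mu_ky^{k-1}$, the square bracket in Eq.~(\ref{pade}) equals $\int[2p-(1-y)p^2]\,d\tau/2R_0$. With $r=1-(1-y)p$ we find
\begin{equation}
R-R_{2m}^*=\min_r\int\frac{r(y)^2}{1-y}\,d\tau ,
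\end{equation}
where $r$ runs over polynomials of degree at most $m$ with $r(1)=1$. The minimum is nonnegative and does not increase with $m$. The choice $r=[(1+y)/2]^m$ and dominated convergence show that it tends to zero, which proves Eq.~(\ref{mono}).

For Eq.~(\ref{cheb}), take $r=\mathcal T_m(y/\rho)/\mathcal T_m(1/\rho)$, with $\mathcal T_m$ the Chebyshev polynomial. The bound follows from $|\mathcal T_m|\le1$ on $[-1,1]$ and $\mathcal T_m(1/\rho)\ge\frac12[(1+\sqrt{1-\rho^2})/\rho]^m$.

\section*{Appendix D}

Here we derive Eq.~(\ref{cost}). We normalize $c_0=1$, so that $P_n^+=1/R$, and mark estimates by a hat. Let $\eta,t<1$ be tolerances, to be fixed at the end.

\emph{Weights.} We have $1/c_j=\prod_{i=1}^j(1-\pi_i)/\pi_i$. At each interface $i$, draw arrivals until $M_0$ have come from above, and let $N_i$ be the number that came from below. Then $N_i/M_0$ is an unbiased estimate of $(1-\pi_i)/\pi_i$, with relative variance $1/[M_0(1-\pi_i)]$.

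With these estimates, $c_j/\hat c_j$ is a martingale in $j$. It has mean one and variance at most $\exp(n/\pi_{\min}M_0)-1$. Choose $M_0=\lceil16n/\pi_{\min}\eta^2\rceil$. Kolmogorov's maximal inequality gives $|c_j/\hat c_j-1|\le\eta$ for all $j$, with probability at least $7/8$. In that case $\|\hat v-v\|\le\eta\|v\|$. The expected cost is at most $nM_0/\pi_{\min}=O(n^2/\eta^2)$.

\emph{Matrices.} Continue $M$ independent hops of each type for $L$ further hops. Use another $M$ arrivals per interface to estimate the $\pi_j$ that enter $\Lambda$. Including restarts, the expected cost is $O(nML)$.

A frequency $\hat p$ observed in $M$ independent trials obeys~\cite{Okamoto}
\begin{equation}
{\rm Prob}\big(|\sqrt{\hat p}-\sqrt p\,|>t\big)\le2e^{-Mt^2}
\end{equation}
for every $p$. Each row and column of $C_k$ has at most $4L$ possible nonzero elements, so at most $10nL^2$ probabilities are estimated. For $M=\lceil t^{-2}\ln(160nL^2)\rceil$, all their square roots are accurate to $t$ with probability at least $7/8$. The second form of Eq.~(\ref{C}) then gives each matrix element to within $2t$. Hence
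\begin{equation}\label{err}
\|\hat C_k-C_k\|\le8Lt,\qquad\|\hat\Lambda-\Lambda\|\le3t .
\end{equation}

\emph{Stability of the recursion.} We use matrix polynomials in $\zeta$, discard powers above $L$, and let $|\cdot|$ be the sum of the norms of the coefficients. This norm is submultiplicative. Put
\begin{equation}
C=\sum_{k\ge1}C_k\zeta^k,\quad X=\sum_{k\ge0}X_k\zeta^k,\quad Y=1+C\Lambda .
\end{equation}
Equation~(\ref{rec}) reads $YX=1+C$.

Let $G=\sum_{k\ge1}\mathcal PT^{k-1}K\mathcal P\,\zeta^k$. Multiplying Eq.~(\ref{dyson}) by $K$ on the right gives $G=C-C\Lambda G$, and therefore $Y^{-1}=1-G\Lambda$. Since $\|\Lambda\|\le2$,
\begin{equation}
|Y^{-1}|\le1+\frac2{1-\rho},\qquad|X|\le\frac1{1-\rho}.
\end{equation}
Equation~(\ref{err}) implies $|\hat C-C|\le8L^2t$ and $|\hat Y-Y|\le19L^2t$. When $L^2t$ is small enough, $|\hat Y^{-1}|\le2|Y^{-1}|$. The identity
\begin{equation}
\hat X-X=\hat Y^{-1}\big[\hat C-C-(\hat Y-Y)X\big]
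\end{equation}
then gives $|\hat X-X|=O(L^2t)$.

Finally, $R_L=\sum_{k=0}^L\langle v,X_kv\rangle-\frac12\|v\|^2$, and $\|v\|^2=2R_0\le2\Xi_0R$. With probability at least $3/4$, therefore,
\begin{equation}
\Big|\frac{\hat R_L}R-1\Big|\le\frac{2\rho^{L+1}}{1-\rho}+O(\eta+L^2t).
\end{equation}
Choose $L\ge1$, $\eta$ and $t$ such that $\rho^{L+1}$, $\eta$ and $L^2t$ are small constant multiples of $\epsilon$. The right-hand side is then at most $\epsilon/2$, so $1/\hat R_L$ estimates $P_n^+$ within relative error $\epsilon$. Adding the two costs gives Eq.~(\ref{cost}).

\begin{thebibliography}{99}
\bibitem{TIS} T.~S. van Erp, D. Moroni, and P.~G. Bolhuis, J. Chem. Phys. {\bf 118}, 7762 (2003).
\bibitem{RETIS} T.~S. van Erp, Phys. Rev. Lett. {\bf 98}, 268301 (2007).
\bibitem{PPTIS} D. Moroni, P.~G. Bolhuis, and T.~S. van Erp, J. Chem. Phys. {\bf 120}, 4055 (2004).
\bibitem{Faradjian} A.~K. Faradjian and R. Elber, J. Chem. Phys. {\bf 120}, 10880 (2004).
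\bibitem{REPPTIS} W. Vervust, D.~T. Zhang, T.~S. van Erp, and A. Ghysels, Biophys. J. {\bf 122}, 2960 (2023).
\bibitem{Vervust26} W. Vervust, E. Wils, S. Safaei, D.~T. Zhang, and A. Ghysels, arXiv:2602.12835.
\bibitem{VE08} E. Vanden-Eijnden, M. Venturoli, G. Ciccotti, and R. Elber, J. Chem. Phys. {\bf 129}, 174102 (2008).
\bibitem{Lin} L. Lin, J. Lu, and E. Vanden-Eijnden, arXiv:1609.02511.
\bibitem{Bello} J.~M. Bello-Rivas and R. Elber, J. Chem. Phys. {\bf 142}, 094102 (2015).
\bibitem{Dinner} A.~R. Dinner, J.~C. Mattingly, J.~O.~B. Tempkin, B. Van Koten, and J. Weare, arXiv:1610.09426.
\bibitem{BAD} J. Strahan, C. Lorpaiboon, J. Weare, and A.~R. Dinner, arXiv:2404.19653.
\bibitem{Aristoff16} D. Aristoff, J.~M. Bello-Rivas, and R. Elber, arXiv:1505.02451.
\bibitem{Hawk} A.~T. Hawk and D.~E. Makarov, J. Chem. Phys. {\bf 135}, 224109 (2011).
\bibitem{Cao} S. Cao, A. Montoya-Castillo, W. Wang, T.~E. Markland, and X. Huang, J. Chem. Phys. {\bf 153}, 014105 (2020).
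\bibitem{Aristoff23} D. Aristoff, M. Johnson, and D. Perez, arXiv:2305.20083.
\bibitem{Lorpaiboon} C. Lorpaiboon, S.~C. Guo, J. Strahan, J. Weare, and A.~R. Dinner, arXiv:2311.07881.
\bibitem{Cheng} X. Cheng and J. Weare, arXiv:2405.17638.
\bibitem{Weare26} J. Weare and A.~R. Dinner, arXiv:2609.17736.
\bibitem{Doyle} P.~G. Doyle and J.~L. Snell, {\it Random Walks and Electric Networks} (Mathematical Association of America, 1984).
\bibitem{Eyre} D.~J. Eyre and G.~W. Milton, Eur. Phys. J. Appl. Phys. {\bf 6}, 41 (1999).
\bibitem{Golden} K. Golden and G. Papanicolaou, Commun. Math. Phys. {\bf 90}, 473 (1983), and the work of D.~J. Bergman and G.~W. Milton cited there.
\bibitem{Renyi} A. R\'enyi, Acta Math. Acad. Sci. Hungar. {\bf 10}, 441 (1959).
\bibitem{Schur} I. Schur, J. Reine Angew. Math. {\bf 147}, 205 (1917).
\bibitem{Okamoto} M. Okamoto, Ann. Inst. Statist. Math. {\bf 10}, 29 (1959).
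\end{thebibliography}

\end{document}
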